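# Tight Memory Bounds for Almost-sure Energy-MeanPayoff Objectives in Stochastic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Energy-MeanPayoff objectives in turn-based stochastic games. The maximizing player must keep $k$ energy levels non-negative and, almost surely, attain a strictly positive mean payoff in $d$ further dimensions. For Markov decision processes (MDPs) with $k=1$, Dantam and Mayr showed that exponential memory is sufficient and necessary.

We prove that finite memory suffices for all games and all $k,d\ge1$, and we determine how much is needed. The number of memory modes is a tower of exponentials. Its height is $\lceil k/2\rceil$ if $d=1$, and also for randomized strategies in MDPs. In all other cases it is $\lfloor k/2\rfloor+1$. In particular, the single exponential bound for $k=1$ extends to games. If the initial energy may be chosen freely, then exponential memory suffices for every $k$.

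Almost-sure winning is Tower-complete for a given initial energy and coNP-complete for a freely chosen one. Both lower bounds hold already for MDPs with $d=1$.

## 1 Introduction

**Background.** A turn-based stochastic game is played on a finite graph. Each state belongs to player Max, to player Min, or to chance. MDPs are the games without Min. Integer weights on the edges model resources and performance. An *Energy* condition forbids a resource to run out, and a *MeanPayoff* condition asks for a positive long-run average reward. The *strategy complexity* of their conjunction is the memory that Max needs in order to satisfy it with probability one.

**Related work.** The closest work is by Dantam and Mayr [10]. They treat MDPs with one energy dimension and any number of mean-payoff dimensions. They prove that deterministic strategies with exponentially many memory modes suffice, and that randomized strategies need that many too. The inequalities on the mean payoff must be strict, since otherwise infinite memory is necessary. Energy-Parity objectives also need infinite memory [16]; their decision problem in stochastic games is studied in [17].

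Non-stochastic games with one energy and one mean-payoff dimension were solved by Bruyère et al. [5], who reduce the strict case to multi-energy games. Multi-energy games are coNP-complete if the initial energy may be chosen [8], and 2-EXPTIME-complete if it is given [9, 13].

For stochastic games with several mean-payoff dimensions and no energy condition, Chatterjee and Doyen [7] prove coNP-completeness and exponential memory bounds under finite-memory strategies. Dantam and Mayr [11] give an exponential lower bound for randomized strategies and strict thresholds, using a growing number of dimensions. General theorems lift finite-memory strategies from MDPs to games [12, 17]. They require shift-invariant objectives, which energy conditions are not, and their bounds are exponentially larger than those for MDPs.

**Our contribution.** We remove both restrictions of [10]: there may be an opponent, and there may be any number of energy dimensions. Finite memory still suffices. With one energy dimension, the opponent does not raise the bound above a single exponential. Every two further energy dimensions cost exactly one more exponential. Our upper and lower bounds agree on the height of the tower for all $k,d\ge1$, for MDPs and for games, and for deterministic and randomized strategies.

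We also show that adding one almost-sure mean-payoff condition to multi-energy games raises the complexity from 2-EXPTIME to Tower.

## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$, $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$. Vectors are compared componentwise, and $\mathbf 1$ is the all-ones vector.

**Games and MDPs.** A *game* $\mathcal G$ has a finite set $S$ of states, partitioned into Max states, Min states and random states, and a finite set $E$ of edges. Parallel edges are allowed, and the set $\mathrm{out}(s)$ of edges leaving $s$ is never empty. The edges $e$ leaving a random state have rational probabilities $P(e)>0$ that sum to $1$. Each edge has an *energy weight* $w(e)\in\mathbb Z^k$ and a *reward* $r(e)\in\mathbb Z^d$. Both extend to finite paths by summation. An *MDP* is a game without Min states.

**Strategies.** A strategy maps each finite path that ends in a state of its player to a distribution on the outgoing edges. A *finite-memory* strategy has a finite set of *modes*, one of them initial. It chooses an edge from the current state and mode, and updates the mode after every edge. It is *deterministic* if neither operation uses randomization. *Memoryless* means one mode, and MD means memoryless deterministic. A start state and two strategies define a probability measure on runs (infinite paths). A finite path is *consistent* with a Max strategy $\sigma$ if it has positive probability under $\sigma$ and some Min strategy.

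**Objectives.** Let $\mathbf c\in\mathbb N^k$ be a *credit*, that is, an initial energy. A run with prefixes $\rho_0,\rho_1,\dots$ satisfies $\mathtt O(\mathbf c)$ if
$$\mathbf c+w(\rho_t)\ge\mathbf 0\ \text{ for all }t,\qquad \liminf_{t\to\infty} r_i(\rho_t)/t>0\ \text{ for all }i\le d .$$
A Max strategy *wins* $(s,\mathbf c)$ if, from $s$, it achieves $\mathtt O(\mathbf c)$ with probability $1$ against every Min strategy. In this paper, winning always means winning almost surely.

**Size of an instance.** The size $|\mathcal G|$ is the length of the binary encoding of $\mathcal G$. The credit is not part of it. We let $R\ge1$ bound all weights and rewards in absolute value, and let $p$ be the least probability in $\mathcal G$ (or $1$ if there is none).

**Tools.** The first fact holds because Min can follow any consistent path and the mean payoff ignores finite prefixes.

**Fact A.** *If $\sigma$ wins $(s,\mathbf c)$ and $\rho$ is a consistent path from $s$ to $s'$, then $\mathbf c+w(\rho)\ge\mathbf 0$, and the continuation of $\sigma$ wins $(s',\mathbf c+w(\rho))$.*

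The second follows from the Azuma–Hoeffding inequality and the Borel–Cantelli lemma.

**Fact B.** *If the random variables $\xi_t$ are uniformly bounded and each has conditional expectation at least $a$ given the past, then $\liminf\frac1t\sum_{i<t}\xi_i\ge a$ almost surely. The symmetric statement holds for upper bounds.*

**Fact C** ([4, 8, 13])**.** *Consider a game with $V$ states, none of them random, and $D$ energy dimensions with weights bounded by $W\ge1$, in which Max only has to satisfy the energy condition. For every state $s$, one of the following holds.*

1. *Max wins from $s$ with a deterministic strategy whose number of modes and whose credit in each dimension are at most $(4VW)^{O(D^4)}$.*
2. *Min has an MD strategy under which no closed walk of weight $\ge\mathbf 0$ is reachable from $s$.*

The dichotomy is from [4, 8]. The bound comes from the small hypercube property [13, Lemma 3.1], applied to the lossy version of the game. We rely on its being polynomial in $V$.

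**Fact D.** *Let $k=0$. If $d=1$, then both players have MD strategies that optimize the probability of the objective [3, Prop. 7]. In MDPs, for every $d$, winning strategies can be chosen memoryless randomized [2, Prop. 5.1].*

## 3 The Main Result

**Theorem 1.** *Consider games $\mathcal G$ with $k\ge1$ energy dimensions and $d\ge1$ mean-payoff dimensions. Define $h$ by the following table.*

| | $d=1$ | $d\ge2$ |
|---|---|---|
| MDPs, randomized strategies | $\lceil k/2\rceil$ | $\lceil k/2\rceil$ |
| MDPs, deterministic strategies | $\lceil k/2\rceil$ | $\lfloor k/2\rfloor+1$ |
| Games, randomized or deterministic strategies | $\lceil k/2\rceil$ | $\lfloor k/2\rfloor+1$ |

1. *There is a bound $C=2^{\mathrm{poly}(|\mathcal G|)}$, with a polynomial independent of $k$ and $d$, such that the following holds. If Max wins $(s,\mathbf c)$ for some $\mathbf c$, then a deterministic strategy with at most $C$ modes wins $(s,C\cdot\mathbf 1)$.*
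2. *If Max wins $(s,\mathbf c)$, then a deterministic finite-memory strategy wins $(s,\mathbf c)$. In each case of the table, $\exp_h(\mathrm{poly}(|\mathcal G|))$ modes suffice, with a polynomial that depends only on $k$.*
3. *For all fixed $k$ and $d$ and in each case of the table, there is an infinite family of instances in which Max wins with credit $\mathbf 0$ but needs $\exp_h(\Omega(|\mathcal G|))$ modes.*

The case of MDPs with $k=1$ is the exponential bound of [10]. Our proofs do not depend on that result. Sections 4, 5 and 6 prove the three items in order, and we first outline the ideas.

For Item 1 we hand the random states to Min. In return, Max may place a fair bet on each outcome, and the proceeds are added to his rewards. This way of replacing chance by bets comes from game-theoretic probability [21]. The result is a non-stochastic energy game. If Min avoids some outcome altogether, then Max earns a lot by betting against it. If she does not, then the bets cost him almost nothing on paths with the correct frequencies. The main point is that exponentially bounded bets are enough.

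For Item 2 we fix the credits one dimension at a time, in the style of Rackoff [18] and of [4, 13]. A direct induction would lose one exponential per dimension. We lose one per two dimensions, because we track only *minimal* winning credits, and in these all coordinates but one are small.

For Item 3, two energy dimensions with constant sum $B$ form a counter. Max has to keep a random walk inside this counter, and his corrections occur with frequency about $1/(B+1)$. For our walk, the exact frequency is smaller by an amount exponentially small in $B$. If the reward pays for a frequency of $1/(B+1)$, then only this tiny amount is left for the next counter. That counter must therefore be exponentially larger.

## 4 Proof of Item 1

This section also covers $k=0$, which we need in Section 5.

A *circulation* is a map $f:E\to\mathbb R_{\ge0}$ whose inflow equals its outflow at every state. It is *balanced* if $f(e)=P(e)\sum_{e'\in\mathrm{out}(s)}f(e')$ for every random state $s$ and every $e\in\mathrm{out}(s)$. We write $w(f)=\sum_ef(e)w(e)$, and likewise $r(f)$.

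**Lemma 2.** *There is an integer $L=2^{\mathrm{poly}(|\mathcal G|)}$ such that the following holds for every $F\subseteq E$.*

*(a) If some closed walk with edge set exactly $F$ has energy weight $\ge\mathbf 0$, then there is such a walk of length at most $L$.*

*(b) If some balanced circulation supported in $F$ has $w(f)\ge\mathbf 0$ and $r(f)>\mathbf 0$, then there is such a circulation with integer values and $\sum_ef(e)\le L$.*

*Proof.* Each hypothesis gives a solution $f$ to a linear system of polynomial size. In (a) we require $f\ge1$ on $F$, and in (b) we require $r(f)\ge\mathbf 1$, after scaling. A solvable system has a rational solution of polynomial size [20, Theorem 10.1]. Multiplying by a common denominator preserves all constraints. In (a) the set $F$ is strongly connected, so Euler's theorem turns the circulation into a closed walk. ∎

We fix the constants
$$K=2L+1,\qquad A=\lceil 2L/p\rceil,\qquad \theta_i=(KR+1)A^i,\qquad H=\theta_{|E|+1}.$$
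All of $K$, $A$ and $H$ are at most $2^{\mathrm{poly}(|\mathcal G|)}$.

**Definition 3.** A *bet* at a random state $s$ is a map $b:\mathrm{out}(s)\to\mathbb Z$ with $b(e)\ge-H$ for all $e$ and $\sum_eP(e)b(e)\le0$. Thus $b(e)\le H/p$.

The *betting game* is the following non-stochastic energy game with $k+d$ dimensions. At a formerly random state $s$, Max chooses a bet $b$ and moves with weight $\mathbf 0$ to a new state $(s,b)$. There Min chooses an edge $e\in\mathrm{out}(s)$, which has weight
$$\bigl(w(e),\ K\,r(e)+(b(e)-1)\mathbf 1\bigr).$$
All other states keep their owners and edges, and these edges are weighted by the same formula with $b(e)=0$.

**Lemma 4.** *If a deterministic strategy with $C$ modes wins the betting game from $s$ with credit $C\cdot\mathbf 1$, then a deterministic strategy with $C$ modes wins $(s,C\cdot\mathbf 1)$ in $\mathcal G$.*

*Proof.* Max follows the given strategy. At a random state he computes its bet and treats the random outcome as Min's reply. The first $k$ dimensions give the energy condition. Let $\xi_j$ be the proceeds of the bet in step $j$, or $0$ if there is no bet. The last $d$ dimensions give
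$$K\,r_i(\rho_t)\ \ge\ t-C-\textstyle\sum_{j<t}\xi_j .$$
The $\xi_j$ are bounded and have conditional expectation at most $0$. By Fact B, every mean payoff is almost surely at least $1/K$. ∎

For the converse we summarize a strategy of Min by the best proceeds that it allows on each edge.

**Definition 5.** A *payout function* is a map $\pi:E\to\mathbb Z\cup\{-\infty\}$ with the following properties.

- Edges leaving Max states have payout $0$.
- At every Min state, one edge has payout $0$ and the others have payout $-\infty$.
- At every random state $s$, the finite payouts lie in $[-H,H/p]$, and
$$\sum_{e\in\mathrm{out}(s)}P(e)\max\{\pi(e)+1,\,-H\}>0. \tag{1}$$

The graph $\mathcal G_\pi$ consists of the edges of finite payout, with weights $(w(e),\,Kr(e)+(\pi(e)-1)\mathbf 1)$. We say that $\pi$ *spoils* $s$ if no closed walk of weight $\ge\mathbf 0$ is reachable from $s$ in $\mathcal G_\pi$.

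**Lemma 6.** *If the second alternative of Fact C holds for $s$ in the betting game, then some payout function spoils $s$.*

*Proof.* Let $\tau$ be Min's MD strategy. At Min states of $\mathcal G$, give payout $0$ to the edge chosen by $\tau$. For an edge $e$ leaving a random state $s'$, let
$$\pi(e)=\max\{b(e)\mid \tau\text{ chooses }e\text{ at }(s',b)\},\qquad \max\emptyset=-\infty .$$
Suppose that (1) fails at $s'$. Then $b(e)=\max\{\pi(e)+1,-H\}$ is a bet with $b(e)>\pi(e)$ for every $e$. For the edge that $\tau$ chooses at $(s',b)$, this contradicts the definition of $\pi$. So $\pi$ is a payout function.

By placing the maximizing bets, Max can realize every walk of $\mathcal G_\pi$ against $\tau$, with the same weight. Hence $\pi$ spoils $s$. ∎

The next lemma is the core of the reduction.

**Lemma 7.** *If some payout function $\pi$ spoils $s$, then Max does not win $(s,\mathbf c)$ for any $\mathbf c$.*

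*Proof.* Suppose that $\sigma$ wins $(s,\mathbf c)$. Let $\tau$ be the MD strategy of Min that takes the edges of payout $0$. We will find a reachable closed walk of weight $\ge\mathbf 0$ in $\mathcal G_\pi$.

One of the $|E|+1$ disjoint intervals $[-\theta_{i+1},-\theta_i)$, $0\le i\le|E|$, contains no payout. Fix such an $i$ and let $\theta=\theta_i$. Call an edge *good* if $\pi(e)\ge-\theta$. Every other edge has $\pi(e)<-A\theta$. Call a random state *lopsided* if it has an edge that is not good.

At a lopsided state, one term of (1) is at most $-pA\theta\le-2L\theta$, because $H\ge A\theta$. So some edge of this state has $\pi(e)+1>2L\theta$, that is, $\pi(e)\ge2L\theta$. Call such an edge a *jackpot*. Jackpots are good.

Call a finite path from $s$ *live* if it uses only good edges and has positive probability under $\sigma$ and $\tau$. Consider any run all of whose prefixes are live, and let $F$ be the set of edges that it takes infinitely often. By Fact A, its energy vectors lie in $\mathbb N^k$. Choose infinitely many visits to one state such that exactly the edges of $F$ occur between consecutive visits. By Dickson's lemma, the energy at one of these visits is at most the energy at a later one. Together with Lemma 2(a), this gives

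> $(\ast)$ a closed walk $\gamma$ with edge set $F$, length at most $L$ and $w(\gamma)\ge\mathbf 0$, which is reachable from $s$ in $\mathcal G_\pi$.

*Case 1: every live path has a live extension, possibly empty, that ends in a lopsided state.* Such an extension stays live if we append a jackpot. Repeating this gives a run with live prefixes for which $F$ contains a jackpot. Every edge of $\gamma$ has $\pi(e)\ge-\theta$ and $Kr_j(e)-1\ge-\theta$ for all $j\le d$. So in each of the last $d$ dimensions, $\gamma$ has weight at least $2L\theta-2L\theta=0$. This is a contradiction.

*Case 2: some live path $\rho$ has no such extension.* Then every extension of $\rho$ that has positive probability is live. Almost every run extending $\rho$ therefore has live prefixes and satisfies $\mathtt O(\mathbf c)$. By Fact B, almost every run also has the following property: for each edge $e$ leaving a random state $s'$, the number of uses of $e$ in the first $t$ steps equals $P(e)$ times the number of visits to $s'$, up to $o(t)$. Fix a run with all these properties, and take $F$ and $\gamma$ from $(\ast)$.

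Any limit point of the edge frequencies of this run is a balanced circulation supported in $F$, with energy weight $\ge\mathbf 0$ and reward $>\mathbf 0$. Let $f$ be the integer circulation given by Lemma 2(b), so that $r(f)\ge\mathbf 1$.

If $f$ passes through a random state, then all edges of that state lie in $F$ and have finite payouts. Inequality (1) then reads $\sum_eP(e)\pi(e)>-1$. Since $f$ is balanced, $\sum_ef(e)\pi(e)\ge-L$, where the sum is over $F$. So in each of the last $d$ dimensions of $\mathcal G_\pi$, the weight of $f$ is at least $K-2L=1$.

Add $\ell f$ to the edge counts of $\gamma$. The result is an integer circulation with support $F$, so it counts the edges of a closed walk. For large $\ell$, this walk has weight $\ge\mathbf 0$ in all $k+d$ dimensions. This is again a contradiction. ∎

*Proof of Theorem 1 (Item 1).* Suppose that Max wins $(s,\mathbf c)$. By Lemmas 6 and 7, the first alternative of Fact C holds in the betting game. Each random state has at most $(2H/p+1)^{|E|}$ bets. So the number of states and the weights of the betting game are at most $2^{\mathrm{poly}(|\mathcal G|)}$, and its dimension is $O(|\mathcal G|)$. Fact C gives a credit and a number of modes of at most $2^{\mathrm{poly}(|\mathcal G|)}$. Lemma 4 transfers the strategy to $\mathcal G$. ∎

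## 5 Proof of Item 2

For $J\subseteq\{1,\dots,k\}$, let $\mathrm{Win}_J$ be the set of pairs $(s,v)\in S\times\mathbb N^J$ such that Max wins $(s,\mathbf c)$ for some $\mathbf c$ that agrees with $v$ on $J$. This set is upward closed in $v$. Let $\mathcal B_J$ consist of those $(s,v)\in\mathrm{Win}_J$ in which $v$ is minimal for $s$.

Let $C_j\ge1$ be the least number with the following property. Whenever $|J|\le j$ and $(s,v)\in\mathrm{Win}_J$, a deterministic strategy with at most $C_j$ modes wins from $s$ with credit $v$ on $J$ and credit $C_j$ in every other dimension. Item 1 says that $C_0\le2^{\mathrm{poly}(|\mathcal G|)}$, and our aim is to bound $C_k$.

Fix $J$ with $|J|=j\ge1$, and assume that $C_{j-1}$ is finite. The following count depends on $C_{j-2}$ rather than on $C_{j-1}$, which is what halves the height of the tower.

**Lemma 8.** *We have $|\mathcal B_J|\le\beta_j$, where $\beta_1=|S|$ and $\beta_j=j\,|S|\,(C_{j-2}+1)^{j-1}$ for $j\ge2$.*

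*Proof.* The case $j=1$ is clear. Let $j\ge2$ and $(s,v)\in\mathcal B_J$. Suppose that two coordinates of $v$ exceed $C_{j-2}$. Deleting them gives an element of $\mathrm{Win}_I$ with $|I|=j-2$. By the definition of $C_{j-2}$, we may then lower both coordinates to $C_{j-2}$ and stay in $\mathrm{Win}_J$. This contradicts minimality.

So some $j-1$ coordinates of $v$ are at most $C_{j-2}$. By minimality, these coordinates and $s$ determine the remaining one. ∎

We now build a game that stops as soon as Max has more than a minimal credit. A winning sink and the energy above the minimal level are used in a similar way in [10, Section 4].

**Definition 9.** The game $\mathcal G_J$ has the states $\mathcal B_J\cup\{\top\}$ and the energy dimensions outside $J$. The state $(s,v)$ has the same owner as $s$. The state $\top$ belongs to Max and has one loop, with energy weight $\mathbf 0$ and reward $\mathbf 1$.

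Let $e$ be an edge from $s$ to $s'$ and let $v'=v+w(e)|_J$. If $(s',v')\in\mathrm{Win}_J$, then $(s,v)$ has a copy of $e$ with the same probability, reward and weights outside $J$. The copy leads to $(s',v')$ if this pair is in $\mathcal B_J$. Otherwise it leads to $\top$ and is called a *surplus edge*.

By Fact A, no edge of Min or of chance is omitted, and every Max state keeps an edge. So $\mathcal G_J$ is a game of size $\mathrm{poly}(\beta_j|\mathcal G|)$, and it is an MDP if $\mathcal G$ is one.

Moreover, Max wins from every state of $\mathcal G_J$ with some credit. From $(s,v)$ he follows a strategy that witnesses $(s,v)\in\mathrm{Win}_J$, until $\top$ is reached. By Fact A, this strategy uses only edges that are present in $\mathcal G_J$ and keeps the energy non-negative. Runs that reach $\top$ have mean payoff $\mathbf 1$, and almost all other runs have positive mean payoff as in $\mathcal G$.

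**Lemma 10.** *Suppose that from every state of $\mathcal G_J$ some strategy with at most $M$ modes wins with credit $M\cdot\mathbf 1$. Let*
$$M'=2j\,\beta_j^2\,C_{j-1}^{\,j}\,M .$$
*Then for every $(s,v)\in\mathrm{Win}_J$, some strategy with at most $M'$ modes wins from $s$ in $\mathcal G$ with credit $v$ on $J$ and $M'$ elsewhere. It is deterministic if the given strategies are.*

*Proof.* Max stores a pair $(s',u)\in\mathcal B_J$ and a vector $z\in\mathbb N^J$. The invariant is that $s'$ is the current state and that the energy on $J$ is at least $u+z$. He starts with $z=\mathbf 0$ and some $u\le v$.

He plays in phases. In a phase that starts at $(s',u)$, he follows the given strategy of $\mathcal G_J$ for that state and updates the stored pair as in $\mathcal G_J$. The phase ends when a surplus edge $e$ is taken, say to the state $s''$. He then chooses $(s'',u')\in\mathcal B_J$ with $u'\le u+w(e)|_J$, and adds the non-zero vector $u+w(e)|_J-u'$ to $z$. There are two cases.

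- If all entries of $z$ are below $C_{j-1}$, he starts a new phase at $(s'',u')$.
- Otherwise he picks $i$ with $z_i\ge C_{j-1}$. He switches permanently to the strategy that the definition of $C_{j-1}$ provides for $(s'',u'|_{J\setminus\{i\}})$.

There are at most $jC_{j-1}$ phases. At any time within a phase, each energy level outside $J$ has dropped by at most $M$ since the phase began. So the credit $M'\ge jC_{j-1}M+C_{j-1}$ keeps these levels at or above $C_{j-1}$ up to the switch. On $J$, the invariant keeps the energy non-negative and supplies the credit needed at the switch. Hence the energy condition holds.

Almost surely, each phase either ends or has positive mean payoff. The play after the switch has positive mean payoff almost surely too. Since the number of phases is bounded, the strategy wins.

During the phases, Max stores the start of the phase, the current pair, $z$ and a mode. This takes at most $\beta_j^2C_{j-1}^jM$ modes. At most $j\beta_jC_{j-1}$ further modes are needed after the switch. ∎

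*Proof of Theorem 1 (Item 2).* Item 1, applied to $\mathcal G_J$, gives $M\le2^{\mathrm{poly}(\beta_j|\mathcal G|)}$. So Lemma 10 yields
$$C_j\ \le\ 2j\,\beta_j^2\,C_{j-1}^{\,j}\,2^{\mathrm{poly}(\beta_j|\mathcal G|)} . \tag{2}$$
Thus $C_k$ is finite, which proves the first assertion.

Now fix $k$, and say that a quantity has *height* $a$ if it is at most $\exp_a(\mathrm{poly}(|\mathcal G|))$. Each height is closed under products. We claim that $C_j$ has height $\lfloor j/2\rfloor+1$. This holds for $j=0$. For $j\ge1$, Lemma 8 and the induction hypothesis show that $\beta_j$ has height $\lfloor j/2\rfloor$ and that $C_{j-1}$ has height $\lceil j/2\rceil$. Then (2) proves the claim. For $j=k$ we obtain the entries $\lfloor k/2\rfloor+1$ of the table.

For $J=\{1,\dots,k\}$, the game $\mathcal G_J$ has no energy dimension. By Fact D, we may take $M=1$ in Lemma 10 if $d=1$, using deterministic strategies. We may also take $M=1$ if $\mathcal G$ is an MDP, using randomized strategies. In both cases $M'=2k\beta_k^2C_{k-1}^k$ has height $\lceil k/2\rceil$. ∎

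When $k$ is not fixed, (2) still gives $C_k\le\exp_{O(k)}(|\mathcal G|)$.

## 6 The Lower Bound (Proof of Item 3)

We group the energy dimensions into *pairs* $(x_j,y_j)$. The *budget* of a pair is the sum of its two energy levels. Unspecified weights and rewards are zero.

### 6.1 A tower of counters

**Definition 11.** The *gadget* for a pair $(x,y)$ is a Max state with three actions. Each action leads to a random state, which changes $(x,y)$ as follows and leaves the gadget.

- *walk*: add $(2,-2)$ with probability $1/3$, and $(-1,1)$ with probability $2/3$.
- *up*: add $(1,-1)$ with probability $3/5$, and $(0,0)$ otherwise.
- *down*: add $(-1,1)$.

The gadget preserves the budget. For $B\ge3$ let
$$g(B)=\frac{1}{B+1+\frac23\left(-\frac12\right)^{B-1}} .$$

**Lemma 12.** *Suppose that the gadget is visited infinitely often and that nothing else changes its pair. If the budget is at most $B$, then under every strategy that keeps $x,y\ge0$, the fraction of visits that use* down *almost surely has lower limit at least $g(B)$. If the budget equals $B$, then under some such strategy this fraction converges to $g(B)$ almost surely.*

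The proof is in Appendix A. For a parameter $n\ge3$ define
$$T_1=2^n-1,\qquad T_{j+1}=T_j+3\cdot2^{T_j-2}(T_j+1)^2 .$$
All $T_j$ are odd, and $T_j\ge\exp_j(n-1)$. For odd $B$ we have $g(B)=1/(B+1+\varepsilon)$ with $1/\varepsilon=3\cdot2^{B-2}$. Hence
$$\frac1{T_j+1}-g(T_j)=\frac1{3\cdot2^{T_j-2}(T_j+1)^2+T_j+1}=\frac1{T_{j+1}+1}.$$
Summing these identities gives, for every $i\ge0$,
$$1-2^n\sum_{j=1}^{i}g(T_j)=\frac{2^n}{T_{i+1}+1}=:\delta_i . \tag{3}$$
We call the budget of pair $j$ *full* if it equals $T_j$.

**Definition 13.** The MDP $\mathsf{Loop}_m$ repeats *rounds* forever. A round passes through the gadgets for the pairs $1,\dots,m$ and then takes a closing edge with reward $+1$. Every *down* has reward $-2^n$.

**Lemma 14.** *Let $\mathsf{Loop}_m$ start with budgets at most $T_1,\dots,T_m$.*

*(a) Under every strategy that keeps the energy non-negative, the average reward per round almost surely has upper limit at most $\delta_m$. If all budgets are full, then under some such strategy it converges to $\delta_m>0$, and Max wins.*

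*(b) If the budget of pair $m$ is less than $T_m$, then Max does not win.*

*Proof.* All rounds have the same length. Part (a) follows from Lemma 12 and (3). In (b), the upper limit is at most $\delta_{m-1}-2^ng(T_m-1)$. This is negative, because $g(T_m-1)>1/(T_m+1)$. ∎

The budgets can be produced from credit $\mathbf 0$ by a weak computer, in the sense used for Petri nets [15]. Appendix B shows that this needs no further dimensions.

**Lemma 15.** *There is a graph $\mathsf{Init}_m$ with $O(m)$ states, all belonging to Max, with reward $0$ everywhere and with weights only on the pairs $1,\dots,m$, that has the following properties. Starting from energy $\mathbf 0$, every path from its entry to its exit that keeps the energy non-negative ends with budgets at most $T_1,\dots,T_m$. One such path ends with $(x_j,y_j)=(T_j,0)$ for all $j\le m$.*

A winning strategy must leave $\mathsf{Init}_m$ almost surely, because the reward there is $0$. We let $\mathsf{Init}_0$ be empty.

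### 6.2 Height $\lceil k/2\rceil$

**Lemma 16.** *Consider the MDP that consists of $\mathsf{Init}_{m-1}$ followed by $\mathsf{Loop}_m$, with the dimension $x_m$ deleted. It has $k=2m-1$ and $d=1$. Max wins with credit $\mathbf 0$, and every winning strategy, even a randomized one, has more than $T_m/(10|S|)$ modes.*

*Proof.* Max wins by filling the first $m-1$ budgets and then playing as in Lemma 14(a), pretending that $(x_m,y_m)$ starts at $(T_m,0)$.

Let a strategy with $M$ modes win. Consider the graph of the pairs (state, mode) and the transitions between them that occur with positive probability. No cycle of this graph has negative weight in $y_m$, since it could be repeated until the energy is negative. Every edge has weight at least $-2$ in $y_m$. So every path has weight at least $-U$ in $y_m$, where $U=2|S|M$.

Let $u$ be the largest value of $y_m$ so far minus its current value. Then $0\le u\le U$, and a change of $y_m$ by $a$ turns $u$ into $\max\{0,u-a\}$. In gadget $m$, the expected change of $u^2$ is

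- $2$ for *walk* if $u\ge1$, and $4/3$ for *walk* if $u=0$,
- at least $3/5$ for *up*,
- at least $-2U$ for *down*.

So the change of $u^2$, plus $2U+1$ if the action is *down*, has expectation at least $3/5$. Since $u^2$ is bounded, Fact B shows that the frequency of *down* in gadget $m$ has lower limit at least $\frac{3}{5(2U+1)}\ge\frac1{5U}$.

By Lemma 12 and (3), the average reward per round has upper limit at most $\delta_{m-1}-2^n/(5U)$. This must be positive, so $5U>T_m+1$. ∎

### 6.3 One more exponential for even $k$ and $d=2$

Deterministic strategies need an extra exponential because they have to count.

**Lemma 17.** *For every $m\ge1$ there is an MDP with $k=2m$ and $d=2$ in which Max wins with credit $\mathbf 0$, and every deterministic winning strategy has at least $1/\delta_m-1$ modes.*

*Proof.* Take $\mathsf{Init}_m$ followed by $\mathsf{Loop}_m$. Give each *down* the reward $(-2^n,0)$ and the closing edge the reward $(0,1)$. After each round, Max may move with reward $(-1,0)$ to an *idle* state. This state has a loop with reward $(1,-1)$ and an edge that starts the next round.

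To win, Max plays as in Lemma 14(a), and after every $\ell$ rounds he takes the idle loop $\ell-1$ times. The average reward of such a block is $(\ell\delta_m-2,\,1)$, which is positive for large $\ell$.

Let a deterministic strategy with $M$ modes win. It never takes the idle loop more than $M$ times in a row, since otherwise a mode would repeat and it would stay there forever. Suppose that the first $t$ rounds are accompanied by $a$ entries into the idle state and $i$ idle loops, so that $i\le Ma$. By Lemma 14(a), the two total rewards are almost surely at most
$$-(1-\delta_m)t-a+i+o(t)\qquad\text{and}\qquad t-i .$$
Both must eventually be positive. Hence $a\le\delta_mt+o(t)$ and $i\ge(1-\delta_m)t-o(t)$, which gives $M\delta_m\ge1-\delta_m$. ∎

Against randomized strategies we use Min. As in [7, 11], Max will have to reproduce one of exponentially many choices of Min. With only two reward dimensions available, we place these choices on a parabola, so that no mixture of other choices can imitate one of them. The parabola is generated by repeated folding, as in the tent-map approximation of $x^2$ [22].

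Let $N=T_m$. We first need a way for Min to verify that pair $m$ is at one end of its range. Let $\mathsf{Test}_y$ be a copy of $\mathsf{Loop}_m$ in which every change of $x_m$ is doubled and the reward is written to both reward dimensions. It behaves like $\mathsf{Loop}_m$ with $\lfloor x_m/2\rfloor$ in place of $x_m$.

Assume that the budgets are at most $T_1,\dots,T_m$. If $y_m<N$, then $\lfloor x_m/2\rfloor+y_m<N$, so Max does not win $\mathsf{Test}_y$, by Lemma 14(b). If $y_m=N$ and all budgets are full, then he wins it. Define $\mathsf{Test}_x$ symmetrically, by doubling the changes of $y_m$.

**Definition 18.** A *sweep* has an owner, Max or Min. It keeps three bits $\varphi,\zeta,\chi$ in the state, all initially $1$. Max repeatedly decides whether to stop or to do a *step*. A step consists of the following four operations.

1. One unit of energy moves from $x_m$ to $y_m$ if the owner is Min, and from $y_m$ to $x_m$ if the owner is Max.
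2. If $\varphi=1$, the owner chooses the new value of $\varphi$. Otherwise a fair coin chooses it.
3. With probability $3/4$, the bit $\zeta$ is set to the new value of $\varphi$.
4. With probability $7/8$, the bit $\chi$ is set to $0$.

Stopping gives the reward $(-\varphi,\zeta)$ in Min's sweep and $(\varphi+\chi,\,-\zeta+\chi)$ in Max's sweep.

The *sweep game* starts with $\mathsf{Init}_m$ and then repeats the following cycle: Min may leave to $\mathsf{Test}_x$; Min's sweep is played; Min may leave to $\mathsf{Test}_y$; Max's sweep is played.

**Lemma 19.** *The sweep game has $k=2m$ and $d=2$. Max wins it with credit $\mathbf 0$, and every winning strategy, even a randomized one, has more than $2^{N-1}$ modes.*

*Proof.* We first analyze a sweep of $N$ steps. Fix any behavior of the owner, and let $q_i$ and $z_i$ be the expectations of $\varphi$ and $\zeta$ after $i$ steps. Then $q_0=z_0=1$ and
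$$\left|q_{i+1}-\tfrac12\right|\le\tfrac12q_i,\qquad z_{i+1}=\tfrac14z_i+\tfrac34q_{i+1}.$$
The quantity $\varepsilon_i=z_i-(3q_i^2+1)/4$ therefore satisfies $\varepsilon_0=0$ and
$$\varepsilon_{i+1}=\tfrac14\varepsilon_i+\tfrac34\Bigl(\tfrac14q_i^2-\bigl(q_{i+1}-\tfrac12\bigr)^2\Bigr).$$
Consequently,
$$z_N\ge(3q_N^2+1)/4. \tag{4}$$
If the owner's choice is a fixed function of the step number, then $q_{i+1}=(1\pm q_i)/2$, and (4) holds with equality. By induction, such choices realize $q_N=a$ for every multiple $a$ of $2^{1-N}$ in $[0,1]$. We call these $2^{N-1}+1$ numbers *grid points*. The final expectation of $\chi$ is always $8^{-N}$.

*Max wins.* He fills all budgets, ending with $x_m=N$, and does exactly $N$ steps in every sweep. He then wins every test that Min enters. It remains to consider Min strategies that never enter a test, because declining all tests cannot lower the probability of a set of test-free runs.

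We use Blackwell's approachability argument [1]. Let $Q$ be the polytope of possible expectations of $(\varphi,-\zeta)$ at the end of a sweep. Let $Y_t$ be the total reward of the first $t$ cycles, not counting $\chi$. In the next cycle, Max plays for a point $u\in Q$ that minimizes $\langle Y_t,u\rangle$. Min's sweep has expected reward $-u'$ for some $u'\in Q$. So $\langle Y_t,Y_{t+1}-Y_t\rangle$ has conditional expectation at most $0$, and its absolute value is at most $2t$.

By the Azuma–Hoeffding inequality and the Borel–Cantelli lemma, the sum of the first $t$ of these inner products is almost surely at most $t^{7/4}$ for large $t$. Hence $\|Y_t\|^2\le2t^{7/4}+2t$, and so $Y_t=o(t)$. The average reward per cycle thus converges to $(8^{-N},8^{-N})$.

*Max needs many modes.* Fix a finite-memory winning strategy. By Fact A and the tests, $x_m=N$ before each sweep of Min and $y_m=N$ after it. So every sweep has exactly $N$ steps.

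Min has no move in Max's sweep. The expectations of $\varphi$ and $\zeta$ at its end therefore depend only on the mode $\mu$ in which it starts. Call them $q_\mu$ and $z_\mu$. They satisfy (4).

Fix a grid point $a$. Let Min never test, and let her realize $a$ in each of her sweeps. Consider the scalar reward $\frac{3a}2r_1+r_2$, whose mean payoff must almost surely be positive. Add its expectation in Min's sweep to its expectation in a sweep of Max that starts in mode $\mu$. By (4), the sum is
$$\tfrac{3a}{2}(q_\mu-a)+\tfrac{3a^2+1}{4}-z_\mu+\bigl(\tfrac{3a}2+1\bigr)8^{-N}\ \le\ -\tfrac34(q_\mu-a)^2+\tfrac52\,8^{-N}.$$
The right side is negative if $|q_\mu-a|\ge2^{-N}$. By Fact B, some mode must therefore have $|q_\mu-a|<2^{-N}$. Grid points are $2^{1-N}$ apart, so different grid points need different modes. ∎

*Proof of Theorem 1 (Item 3).* For fixed $m$, all the instances above have size $O(n)$ and $O(1)$ states. We may add an unused energy dimension and duplicate reward dimensions. Lemma 16 with $m=\lceil k/2\rceil$ thus gives the lower bound of height $\lceil k/2\rceil$ in every case of the table. For odd $k$, this height equals $\lfloor k/2\rfloor+1$.

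For $k=2m$ and $d\ge2$, Lemma 17 covers deterministic strategies in MDPs, and Lemma 19 covers games. Both $1/\delta_m-1$ and $2^{T_m-1}$ are $\exp_{m+1}(\Omega(n))$. ∎

## 7 Computational Complexity

Tower is the class of problems decidable in time $\exp_{e(\ell)}(1)$ on inputs of length $\ell$, for some elementary function $e$. Completeness is with respect to elementary reductions [19]. In this section, $k$ and $d$ are part of the input.

**Theorem 20.** *Let a game $\mathcal G$ and a state $s$ be given.*

1. *Deciding whether Max wins $(s,\mathbf c)$ for some $\mathbf c$ is coNP-complete.*
2. *Deciding whether Max wins $(s,\mathbf c)$ for a given $\mathbf c$ is Tower-complete.*

*Both lower bounds hold for MDPs with $d=1$, and the second holds for $\mathbf c=\mathbf 0$.*

*Proof.* (1) By Fact C and Lemmas 4, 6 and 7, the answer is negative if and only if some payout function spoils $s$. A payout function has polynomial size. The existence of a reachable closed walk of weight $\ge\mathbf 0$ can be decided in polynomial time [8, 14]. This gives membership in coNP.

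For hardness, take a non-stochastic multi-energy game, for which the problem is coNP-hard [8]. Make Min's states random and give every edge reward $1$. An energy condition holds almost surely exactly if it holds on all consistent paths, so the answer does not change.

(2) For membership, enumerate the deterministic strategies with at most $\exp_{O(k)}(|\mathcal G|)$ modes, the bound from Section 5. Fixing such a strategy leaves a finite MDP controlled by Min. The energy condition is a shortest-path problem in each dimension. By Fact D, each mean-payoff condition can be checked against the MD strategies of Min. These checks take time elementary in the size of the MDP and of $\mathbf c$.

For hardness we use the standard simulation of Turing machines by counter machines. It reduces every problem in Tower to the following one. We are given $m$ in unary and a deterministic two-counter machine that, started with empty counters, is guaranteed to halt without a counter exceeding $\exp_m(1)$. We must decide whether it accepts. Let $n=3$, so that $T_m\ge\exp_m(1)$.

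The MDP has dimensions $z_i$ and $\bar z_i$ for each counter $i\in\{1,2\}$. It starts with $\mathsf{Init}_m$. Then comes a loop that decrements $x_m$ and increments both $\bar z_1$ and $\bar z_2$. Then the machine is simulated, and every change of $z_i$ is accompanied by the opposite change of $\bar z_i$. Thus $z_i+\bar z_i\le T_m$ throughout.

At a zero test of counter $i$, Max either takes the decrementing branch or claims that the counter is zero. After such a claim, a fair coin either continues the simulation or moves to a copy of $\mathsf{Loop}_m$. In this copy, pair $m$ consists of $\bar z_i$ and a fresh dimension. The accepting state has a loop with reward $1$, and the rejecting state has a loop with reward $0$.

If the machine accepts, then Max fills all budgets, sets $\bar z_1=\bar z_2=T_m$ and simulates faithfully. He wins by Lemma 14(a).

Conversely, a winning strategy reaches the simulation almost surely. It never decrements an empty counter. It never makes a false claim either, because then $\bar z_i<T_m$ and Lemma 14(b) applies. So with positive probability it follows the run of the machine to its end, and that run must be accepting. ∎

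For every fixed $k$, Theorem 1 shows that the second problem is elementary. We leave its exact complexity for fixed $k$ open.

## A Proof of Lemma 12

If the budget is below $B$, we add the difference to $y$. The strategy still keeps $x,y\ge0$, so we may assume that $x+y=B$. A strategy that keeps $x,y\ge0$ can use *walk* only for $1\le x\le B-2$, *up* only for $x\le B-1$, and *down* only for $x\ge1$.

We solve the optimality equation for average cost (see, e.g., [6]) explicitly. Write $g=g(B)$. Define $\Phi:\{0,\dots,B\}\to\mathbb R$ by $\Phi(0)=0$ and by its differences $\Delta(x)=\Phi(x)-\Phi(x-1)$, where
$$\Delta(1)=\tfrac53g,\qquad \Delta(x)-\Delta(x-1)=g\bigl(1-(-2)^{x-B}\bigr)\quad(2\le x\le B).$$
Then $\Delta$ is non-decreasing and $\Delta(B-1)=\Delta(B)$. Summing the geometric series gives
$$\Delta(B)=g\Bigl(\tfrac53+B-1-\tfrac23\bigl(1-(-\tfrac12)^{B-1}\bigr)\Bigr)=g\Bigl(B+\tfrac23(-\tfrac12)^{B-1}\Bigr)=1-g .$$

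For one visit, let $\xi$ be the change of $\Phi(x)$, plus $1$ if the action is *down*. Its expectation is as follows.

- For *up* it is $\frac35\Delta(x+1)\ge g$, with equality at $x=0$.
- For *down* it is $1-\Delta(x)\ge g$, with equality at $x\in\{B-1,B\}$.
- For *walk*, with $a=(-2)^{x+1-B}$, it is
$$\tfrac13\bigl(\Delta(x+1)+\Delta(x+2)\bigr)-\tfrac23\Delta(x)=\tfrac23g(1-a)+\tfrac13g(1+2a)=g .$$

The function $\Phi$ is bounded, so Fact B gives the lower bound. The strategy that plays *up* at $x=0$, *down* at $x\ge B-1$ and *walk* elsewhere keeps $x,y\ge0$ and attains equality at every visit. By Fact B, its frequency of *down* converges to $g$. ∎

## B Proof of Lemma 15

We describe $\mathsf{Init}_m$ as a program. The command $\mathbf{repeat}\,\{\cdots\}$ runs its body any number of times, possibly zero, as chosen by Max. The command $\mathrm{shuffle}(x,y)$ is a state with two loops, of weights $(1,-1)$ and $(-1,1)$. It lets Max distribute the budget of the pair as he likes.

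The program first adds $T_1$ to $x_1$. Then it runs one stage for each $j=1,\dots,m-1$. Write $(x,y)$ for pair $j$ and $(x',y')$ for pair $j+1$, with budgets $B$ and $B'$. The stage uses two subroutines:

- $\mathrm{Add}$: $\ \mathrm{shuffle}(x,y);\ \mathbf{repeat}\,\{x\mathrel{-}=1,\ y\mathrel{+}=1,\ y'\mathrel{+}=1\}$.
- $\mathrm{Double}$: $\ \mathrm{shuffle}(x',y');\ \mathbf{repeat}\,\{x'\mathrel{-}=1,\ y'\mathrel{+}=2\}$.

$\mathrm{Add}$ preserves $B$ and $x'$, and increases $B'$ by at most $B$. $\mathrm{Double}$ leaves $x$ and $y$ unchanged, and at most doubles $B'$. The stage has four parts.

1. $x'\mathrel{+}=3$.
2. Twice: $\ \mathrm{shuffle}(x',y');\ \mathbf{repeat}\,\{x'\mathrel{-}=1,\ y'\mathrel{+}=1;\ \mathrm{Add}\}$.
3. $\mathrm{shuffle}(x,y);\ x\mathrel{-}=2,\ y\mathrel{+}=2;\ \mathbf{repeat}\,\{x\mathrel{-}=1,\ y\mathrel{+}=1;\ \mathrm{Double}\}$.
4. $\mathrm{Add}$.

The budget $B$ does not change during the stage. In each execution of part 2, the body runs at most as many times as the value of $B'$ at the start of that execution. So $B'$ is multiplied by at most $B+1$. In part 3, the body runs at most $B-2$ times. So the stage ends with
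$$B'\le3(B+1)^2\,2^{B-2}+B .$$
If $B\le T_j$, the right side is at most $T_{j+1}$.

Suppose that $B=T_j$, that every shuffle moves the whole budget to the first component, and that every $\mathbf{repeat}$ runs as long as possible. Then all the bounds above are attained, and $B'=T_{j+1}$. The program ends by shuffling every pair, which lets Max finish with $(x_j,y_j)=(T_j,0)$ for all $j$. Each stage has a constant number of states. ∎
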